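# Empirical likelihood randomization tests for the average treatment effect at exponentially small levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomization test with a studentized statistic is exact under the strong null hypothesis of no effect. At any fixed level, it is also asymptotically valid under the weak null hypothesis of a nonpositive average effect. We study how small the level may be, and whether one test can in addition be finite-sample valid under the bounded null hypothesis that no individual effect is positive. Studentization fails on both counts, and we show that a covariate-calibrated empirical likelihood ratio succeeds on both. The resulting randomization test is finite-sample valid under the bounded null hypothesis. Under the weak null hypothesis, its type one error rate is at most $\alpha\{1+CM\sqrt{\log(1/\alpha)/n}\}$ whenever the second term in braces is small, where $M$ bounds the standardized residuals and covariates. For bounded $M$, the relative excess vanishes throughout $\log(1/\alpha)=o(n)$, so the test can be applied to $\exp\{o(n)\}$ outcomes at once. The order $n$ cannot be increased. Under local alternatives, the statistic is equivalent to the studentized regression-adjusted estimator. The theory allows arbitrary effect heterogeneity and covers both fixed and random potential outcomes.

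## 1. Randomization tests beyond the strong null hypothesis

Fisher (1935) showed that random assignment alone yields exact $p$-values for the hypothesis that the treatment affects no unit. Exactness holds at every significance level. This makes the Fisher randomization test (FRT) attractive when an experiment has many outcomes and each is tested at a very small level. A rejection, however, is usually read as evidence of a positive average effect. That reading requires validity under the weak null hypothesis of Neyman (1935).

Two lines of work extend the FRT beyond the strong null hypothesis. The first makes the statistic asymptotically pivotal. Janssen (1997) and Chung and Romano (2013) did so for independent samples, and Wu and Ding (2021) and Cohen and Fogarty (2022) for finite populations. Zhao and Ding (2021) incorporated covariates through the studentized estimator of Lin (2013). These results hold the level fixed as the sample grows.

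The second line makes the statistic monotone. Caughey et al. (2023) showed that an FRT is finite-sample valid for the bounded null hypothesis if its statistic increases in the treated outcomes and decreases in the control outcomes. Bugni et al. (2026) carried this argument to stochastic dominance and related hypotheses. They also gave an example in which standardizing the statistic destroys validity.

Two questions remain. First, how small can the level be before an FRT loses validity under the weak null hypothesis? For $t$-statistics from independent samples, normal calibration is accurate when $\log(1/\alpha)=o(n^{1/3})$, and bootstrap calibration when $\log(1/\alpha)=o(n^{1/2})$ (Fan et al. 2007; Chang et al. 2016). For binary outcomes, Sudijono et al. (2026) proved finite-sample validity of the FRT in balanced designs, and showed that this can fail for other outcomes. Tests based on concentration inequalities are valid at all levels but are conservative (Freidling 2026). We know of no result giving an FRT with general outcomes a vanishing relative error under the weak null hypothesis at exponentially small levels. Second, can a single FRT have the guarantees of both lines of work without losing power?

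We answer both questions with the empirical likelihood ratio of Owen (1988), calibrated to the covariates in each arm in the manner of Huang et al. (2008). This statistic is monotone, and it studentizes itself. Our main result is that its FRT is valid for the weak null hypothesis, with vanishing relative error, throughout $\log(1/\alpha)=o(n)$. In contrast, the studentized FRT can exceed its level by an unbounded factor when $\log(1/\alpha)$ has order $n^a$, for any $a\in(1/2,1)$.

Several ingredients come from earlier work. The accuracy of signed roots of likelihood ratios is classical in parametric models (Barndorff-Nielsen 1986). Kolassa and Robinson (2011) studied likelihood-ratio-like permutation statistics under the strong null hypothesis, and Kitamura (2001) studied large deviations of empirical likelihood on the logarithmic scale. Our proof uses the conditional Bernoulli representation of Erdős and Rényi (1959) and a change of measure, as in Robinson (1977) and Hu et al. (2007). Its density has the product form used in testing by betting (Waudby-Smith and Ramdas 2024). Like Wu and Ding (2021) and Zhao and Ding (2021), we treat the randomization distribution as the sampling distribution of an imputed population. The new step is a relative-error comparison that holds under arbitrary effect heterogeneity.

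We write $\bar\Phi$ for the standard normal upper tail probability and $\|\cdot\|$ for the Euclidean norm. We set $\log u=-\infty$ for $u\le0$. All proofs are in the supplementary material.

## 2. Setup under complete randomization

### 2.1. Potential outcomes and null hypotheses

Unit $i=1,\dots,n$ has potential outcomes $Y_i(1),Y_i(0)$ and fixed covariates $x_i\in\mathbb R^J$. We standardize the covariates so that $\sum_ix_i=0$ and $\sum_ix_ix_i^\top=nI$, and we allow $J=0$.

The pairs $\{Y_i(1),Y_i(0)\}$ are independent across units but need not be identically distributed. Constant pairs give the design-based framework. Identically distributed pairs give the classical two-sample problem.

The assignment $Z$ is independent of the potential outcomes and uniform on
$$
\mathcal Z=\Big\{z\in\{0,1\}^n:\sum_iz_i=n_1\Big\}.
$$
Let $n_0=n-n_1$ and $q_z=n_z/n$ for $z=0,1$. We observe $Y_i=Y_i(Z_i)$. The average treatment effect is $\tau=\mu_1-\mu_0$, where $\mu_z=n^{-1}\sum_iEY_i(z)$. Consider
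$$
H_{\rm B}:\ Y_i(1)\text{ is stochastically no larger than }Y_i(0)\text{ for every }i,
\qquad
H_{\rm N}:\ \tau\le0 .
$$
For fixed potential outcomes, $H_{\rm B}$ is the bounded null hypothesis that $Y_i(1)\le Y_i(0)$ for all $i$. It contains the strong null hypothesis.

For a statistic $F=F(Z,Y)$, the FRT reports
$$
p_F=|\mathcal Z|^{-1}\sum_{z\in\mathcal Z}1\{F(z,Y)\ge F(Z,Y)\}.
$$
We discuss one-sided tests. Doubling the smaller of the two one-sided $p$-values gives a two-sided test.

### 2.2. Two covariate-adjusted test statistics

Let $\hat\mu_z$ and $\hat s_z^2$ be the intercept and the mean squared residual from the least squares fit of $Y_i$ on $(1,x_i)$ in arm $z$. The studentized version of Lin's estimator is
$$
T=\frac{\hat\mu_1-\hat\mu_0}{(\hat s_1^2/n_1+\hat s_0^2/n_0)^{1/2}}.
$$

For the second statistic, let $\xi_i=Z_i-q_1$ and $g_i=(\xi_i,\ Z_ix_i^\top,\ (1-Z_i)x_i^\top)^\top$. Define
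$$
\Lambda_0=\sup_{b}\sum_i\log(1+b^\top g_i),\qquad
\Lambda_1=\sup_{t\ge0,\,b}\sum_i\log(1+t\xi_iY_i+b^\top g_i),
\tag{1}
$$
where $b$ ranges over $\mathbb R^{2J+1}$, and set
$$
R=\{2(\Lambda_1-\Lambda_0)\}^{1/2}\in[0,\infty].
$$
If $\Lambda_0=\infty$, set $R=0$. Both problems in (1) are concave.

By Lagrange duality, $\Lambda_0$ is the negative log empirical likelihood ratio for reweighting each arm to have covariate mean zero. The quantity $\Lambda_1$ adds the constraint that the weighted treated mean does not exceed the weighted control mean. Our proofs use only (1), which gives two properties directly.

* **Monotonicity.** $R$ is nondecreasing in each treated outcome and nonincreasing in each control outcome. This holds because $t\ge0$ and $\Lambda_0$ does not involve $Y$.
* **Invariance.** $R$ is unchanged when $Y_i$ is replaced by $(Y_i-\mu-x_i^\top\gamma_{Z_i})/\sigma$, for any $\mu,\gamma_0,\gamma_1$ and $\sigma>0$. This holds because $\xi_i(\mu+x_i^\top\gamma_{Z_i})$ is linear in $g_i$.

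## 3. Theory for the empirical likelihood FRT

### 3.1. Finite-sample validity under the bounded null hypothesis

Monotonicity and the argument of Caughey et al. (2023) and Bugni et al. (2026) give the first guarantee. It needs no regularity condition.

**Theorem 1.** Under $H_{\rm B}$, we have $P(p_R\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$ and all arm sizes.

### 3.2. Tail probabilities under the weak null hypothesis

Define the population regression coefficients, residuals and scale by
$$
\gamma_z=n^{-1}\sum_ix_iEY_i(z),\qquad e_i(z)=Y_i(z)-\mu_z-x_i^\top\gamma_z,
$$
$$
\sigma^2=n^{-1}\sum_iE\{q_0e_i(1)^2+q_1e_i(0)^2\}.
$$
These definitions involve no linear model assumption.

**Condition 1.** (i) $\min(q_0,q_1)\ge q>0$. (ii) $\sigma>0$, and $\|x_i\|\le M$ and $|e_i(z)|\le M\sigma$ almost surely for all $i$ and $z$.

Condition 1 forces $M\ge1$. Every fixed population with $\sigma>0$ satisfies (ii) for some $M$. Our bounds are stated in terms of
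$$
\delta=M/\sqrt n .
$$
The positive constants $c$ and $C$ depend only on $q$ and $J$, and may change between occurrences. We call the population *homogeneous* if $\tau=0$ and $Ee_i(1)=Ee_i(0)$ for all $i$. Examples are a fixed population under the strong null hypothesis, and identically distributed pairs with equal means.

**Theorem 2.** Assume Condition 1, and let $1/2<r\le c/\delta$.

(a) Under $H_{\rm N}$, we have $P(R\ge r)\le\bar\Phi(r)(1+C\delta r)$.

(b) If the population is homogeneous, then also $P(R\ge r)\ge\bar\Phi(r)(1-C\delta r)$.

The relative error is linear in $r$, whereas Cramér-type approximations for studentized means have a cubic term. To see why heterogeneity does no harm, suppose for a moment that the $Z_i$ are independent Bernoulli variables. When $\tau=0$, the expectations of the factors $1+t\xi_iY_i+b^\top g_i$ average to one. Provided the factors are positive, their product then has expectation at most one, by the inequality of arithmetic and geometric means. Unequal effects can only make this expectation smaller. The proof turns this observation into a sharp tail bound after conditioning on the arm sizes and maximizing over $(t,b)$.

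### 3.3. Validity for testing $\tau\le0$ at small levels

Theorem 2(a) bounds the sampling tail of $R$ from above. Theorem 2(b), applied to the imputed population, bounds the randomization tail from below. Together they give the main result.

**Theorem 3.** Assume Condition 1. Let $0<\alpha\le1/4$ satisfy $\delta\sqrt{\log(1/\alpha)}\le c$.

(a) Under $H_{\rm N}$,
$$
P(p_R\le\alpha)\le\alpha\Big\{1+C\delta\sqrt{\log(1/\alpha)}\Big\}.
$$

(b) If the population is homogeneous, then also
$$
P(p_R\le\alpha)\ge\alpha\Big\{1-C\delta\sqrt{\log(1/\alpha)}\Big\}.
$$

The test itself uses neither $M$ nor $\sigma$. The outcomes may be discrete. The true sampling variance of the estimated effect may be arbitrarily small relative to $\sigma^2/n$, as happens under strong heterogeneity. A union bound gives the following consequence.

**Corollary 1.** Suppose $k$ outcomes each satisfy Condition 1 with the same $M$, with arbitrary dependence across outcomes. Reject $H_{\rm N}$ for every outcome with $p_R\le\alpha/k$, where $\alpha\le1/4$ is fixed. If $M^2\log(2k)=o(n)$, then the familywise error rate is at most $\alpha+o(1)$.

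**Remark 1.** The range of levels in Theorem 3 is sharp up to the constant $c$. For bounded $M$, it reaches $\alpha=e^{-cn}$, and no FRT has a $p$-value below $2^{-n}$.

For general $M$, use a construction in the spirit of Bahadur and Savage (1956). Take $J=0$, $n_1=n/2$ and $1\le k\le n/4$. Let $Y_i(0)=0$ for all units. Let $Y_i(1)=-(n-k)/k$ for $k$ units and $Y_i(1)=1$ for the rest. Then $\tau=0$, and Condition 1 holds with $\delta^2=2/k$.

With probability at least $4^{-k}$, all $k$ exceptional units are controls, so that $Y=Z$. The observed assignment is then the only one with $R=\infty$, and $p_R=1/\binom n{n/2}$. For large $n$ and $\alpha=8^{-k}$, we thus have $P(p_R\le\alpha)\ge2^k\alpha$, although $\delta^2\log(1/\alpha)=2\log8$.

### 3.4. Comparison with studentization

Neither Theorem 1 nor Theorem 3 holds for $T$, even for fixed potential outcomes without covariates.

**Proposition 1.** Let $J=0$.

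(a) For every $\alpha\in(0,1)$, the supremum of $P(p_T\le\alpha)$ over arm sizes and fixed populations satisfying $H_{\rm B}$ equals one.

(b) Fix $a\in(1/2,1)$. There is a sequence of fixed populations with $n_1=n_0$, $\tau=0$ and $M=2$, and there are levels with $\log(1/\alpha_n)\asymp n^a$, such that
$$
P(p_T\le\alpha_n)/\alpha_n\to\infty .
$$

For the populations and levels in (b), Theorem 3 gives $P(p_R\le\alpha_n)/\alpha_n\le1+o(1)$. The next result shows that these gains have no first-order cost under local alternatives.

**Proposition 2.** Assume Condition 1 with $q$ and $J$ fixed, $\delta\to0$ and $\sqrt n\,\tau/\sigma=O(1)$. Then $R-\max(T,0)\to0$ in probability. For fixed $\alpha\le1/4$, the level-$\alpha$ randomization critical value of $R$ converges in probability to $\bar\Phi^{-1}(\alpha)$.

## 4. Discussion

Replacing $T$ by $R$ leaves the first-order behavior of the FRT unchanged and adds two guarantees. The test becomes finite-sample valid for the bounded null hypothesis. Its validity for the weak null hypothesis extends to the largest possible order of $\log(1/\alpha)$.

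The second guarantee is a relative-error bound rather than exact validity, and we have not computed its constants. They depend on the number of covariates and on the allocation ratio. For random potential outcomes, Condition 1 also requires bounded residuals. Extensions to many covariates, unbounded distributions and stratified designs are left open.

Finally, plain Monte Carlo cannot resolve exponentially small $p$-values. Display (S4) below shows that $\bar\Phi(R)$ approximates $p_R$ with relative error $O(\delta R)$ for $1/2<R\le c/\delta$, outside an event of probability at most $Ce^{-c/\delta^2}$. This approximation retains the weak-null guarantee by Theorem 2, but not the exact guarantee of Theorem 1.

---

# Supplementary Material

Section S1 gives two general tools. Section S2 constructs a change of measure and linearizes $R$. Section S3 proves Theorems 1–3. Section S4 proves Propositions 1 and 2.

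## S1. Notation and basic tools

Under $P_B$, let the $Z_i$ be independent Bernoulli$(q_1)$ variables, independent of the potential outcomes. With $N=\sum_iZ_i$, complete randomization is $P=P_B(\cdot\mid N=n_1)$. Let $\phi_v$ be the $\mathcal N(0,v)$ density. Constants in $O(\cdot)$ follow the same convention as $C$.

**Lemma S1.** Let $f$ be concave, with Hessian at most $-\lambda I$ on the ball of radius $\varrho$ about zero. If $\|\nabla f(0)\|<\lambda\varrho/2$, then $f$ attains its global maximum at a point of norm at most $2\|\nabla f(0)\|/\lambda$, and
$$
\max f\le f(0)+\|\nabla f(0)\|^2/(2\lambda).
$$

*Proof.* On the ball, $f(y)\le f(0)+\|\nabla f(0)\|\|y\|-\lambda\|y\|^2/2$. This is less than $f(0)$ on the boundary, so concavity gives $f<f(0)$ outside the ball. Both claims follow. ∎

For the next lemma, let the pairs $(Z_i,Y_i)$ be independent under a measure $P_*$. Assume $P_*(Z_i=1)\in[q/2,1-q/2]$ and $E_*N=n_1$. Put $d=\operatorname{var}_*N$, which has order $n$, and define
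$$
\nu(B)=\sqrt{2\pi d}\;P_*(B\cap\{N=n_1\}).
$$
Let $n^{-1/2}\le\delta\le1$. Call $W=\sum_iw_i(Z_i,Y_i)$ *regular* if
$$
E_*w_i=0,\qquad |w_i|\le K\delta,\qquad \operatorname{var}_*W\le K .
$$
In every application, $K\ge1$ depends only on $q$ and $J$.

**Lemma S2.** Let $W$ and $W'$ be regular, let $v=\operatorname{var}_*W$, and let $0\le k\le1/\delta$.

(a) For $|\kappa|\le1/(K\delta)$, we have $\int e^{\kappa W}d\nu\le Ce^{\kappa^2v}$. Moreover, $\nu(|W|\ge k)\le Ce^{-ck^2}$.

(b) Suppose $\operatorname{cov}_*(W,N)=0$ and $v\ge v_0>0$. With constants that may also depend on $v_0$, every bounded interval $I$ satisfies
$$
\Big|\nu(W\in I)-\int_I\phi_v\Big|\le C\delta(1+|I|),
$$
$$
\nu(W\in I,\ |W'|\ge k)\le C(|I|+\delta)e^{-ck^2}.
$$

*Proof.* (a) Since $|\kappa w_i|\le1$, we have $E_*e^{\kappa W}\le e^{\kappa^2v}$. Tilting $P_*$ by $e^{\kappa W}$ preserves independence, and multiplies the law of each unit by a density in $[e^{-2},e^2]$. The tilted treatment probabilities therefore stay away from zero and one, so the tilted probability of $N=n_1$ is at most $C/\sqrt n$. This proves the first bound. Markov's inequality, with $\kappa$ a small multiple of $\pm k$, proves the second.

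(b) Let $y_i=\zeta w_i+\theta(Z_i-E_*Z_i)$ and $f_i=E_*e^{\mathrm iy_i}$, where $|\theta|\le\pi$ and $|\zeta|\le\zeta_0=1/(2K\delta)$. If $y_i'$ is an independent copy of $y_i$, then $|y_i-y_i'|\le\pi+1<2\pi$. Hence
$$
1-|f_i|^2=E_*\{1-\cos(y_i-y_i')\}\ge c\operatorname{var}_*y_i.
\tag{S1}
$$
We also have $\sum_i\operatorname{var}_*y_i=v\zeta^2+d\theta^2$. Taylor expansion gives
$$
|f_i-e^{-\operatorname{var}_*y_i/2}|\le C(\delta|\zeta|+|\theta|)\operatorname{var}_*y_i .
$$
Replacing the factors one at a time and using (S1), we obtain
$$
\Big|\prod_if_i-e^{-(v\zeta^2+d\theta^2)/2}\Big|\le C\delta(|\zeta|+\sqrt n|\theta|)^3e^{-c(\zeta^2+n\theta^2)}.
$$
Fourier inversion in $N$ gives
$$
\hat\nu(\zeta):=\int e^{\mathrm i\zeta W}d\nu=\sqrt{d/(2\pi)}\int_{-\pi}^\pi\prod_if_i\,d\theta .
$$
The Gaussian integral over $|\theta|>\pi$ is exponentially small in $n$. Therefore
$$
\int_{-\zeta_0}^{\zeta_0}|\hat\nu(\zeta)-e^{-v\zeta^2/2}|\,d\zeta\le C\delta .
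$$

Selberg's construction (Vaaler 1985) gives continuous integrable functions $F_-\le1_I\le F_+$ with $\int|F_\pm-1_I|\le2\pi/\zeta_0$, whose Fourier transforms vanish outside $[-\zeta_0,\zeta_0]$. These transforms are bounded by $|I|+C\delta$. Fourier inversion of $F_\pm$ now proves the first claim.

For the second claim, tilt $P_*$ by $e^{\kappa W'}$ as in (a). Define $\nu_\kappa$ from the tilted probability measure, keeping the factor $\sqrt{2\pi d}$. Inequality (S1), with the same variances on its right side, persists with a smaller $c$. Thus $|\hat\nu_\kappa(\zeta)|\le Ce^{-c\zeta^2}$ for $|\zeta|\le\zeta_0$, and the majorant $F_+$ gives $\nu_\kappa(W\in I)\le C(|I|+\delta)$. For $\kappa\ge0$,
$$
\nu(W\in I,\ W'\ge k)\le e^{-\kappa k+K\kappa^2}\nu_\kappa(W\in I).
$$
Take $\kappa=k/(2K)$, and repeat the argument for $-W'$. ∎

## S2. Core lemmas

Throughout this section, assume Condition 1 and $\tau=0$. By invariance, we may take $Y_i(z)=e_i(z)$ and $\sigma=1$. With $V=nq_0q_1$, the definitions give
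$$
\begin{gathered}
\sum_iE_B\xi_iY_i=0,\qquad\sum_iE_Bg_i=0,\qquad\sum_iE_Bg_i\xi_iY_i=0,\\
\sum_iE_B(\xi_iY_i)^2=V,\qquad cnI\preceq\sum_iE_Bg_ig_i^\top\preceq CnI .
\end{gathered}
\tag{S2}
$$
Also $\|g_i\|\le C\delta\sqrt n$. Fix $r\ge1/2$, and put
$$
L=r^2/2,\qquad\varepsilon=\delta r .
$$
We assume that $\varepsilon$ is below a sufficiently small constant.

For parameters $(t,\beta)$ chosen below, define
$$
u_i=t(\xi_iY_i+\beta^\top g_i),\qquad d_i=E_Bu_i,\qquad m_i=1+d_i,
$$
$$
m=\prod_im_i,\qquad h=r^{-2}\sum_id_i^2,\qquad S=\sum_i\log(1+u_i).
$$
Let $P_*$ be the product measure with $dP_*/dP_B=e^S/m$. Finally, let $\psi(u)=\log(1+u)-u/(1+u)$, so that $\psi(u)=u^2\{1+O(|u|)\}/2$ near zero, and set
$$
A=\sum_i\psi(u_i)-L,\qquad\Gamma=\sum_ig_i,\qquad D=\sum_i\frac{g_iu_i}{1+u_i}.
$$

**Lemma S3.** There are nonrandom $t>0$ and $\beta$ with the following properties.

(a) $\max_i|u_i|\le C\varepsilon$ and $\sum_iE_Bu_i^2=r^2\{1+O(\varepsilon)\}$.

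(b) $A$, $\Gamma$ and $D$ have mean zero under $P_*$. In particular, $E_*N=n_1$.

(c) On $\{N=n_1\}$, we have $S-L=\mu+rW$, where $\mu$ is nonrandom and $W$ is a regular sum with $\operatorname{cov}_*(W,N)=0$. Moreover,
$$
\mu=-r^2h\{1+O(\varepsilon)\},\qquad\log m=-\tfrac12r^2h\{1+O(\varepsilon)\},\qquad\operatorname{var}_*W=1-h+O(\varepsilon).
$$

(d) If the population is homogeneous, then $h=0$.

*Proof.* Let $t_0=r/\sqrt V$, and consider the compact convex set defined by $t_0/2\le t\le2t_0$ and $\|\beta\|\le\sqrt\varepsilon$. On this set, $|u_i|\le C\varepsilon$. By (S2),
$$
\Psi(t,\beta):=\sum_iE_*\psi(u_i)=\tfrac12\{1+O(\varepsilon)\}\sum_iE_Bu_i^2=\tfrac12t^2V\{1+O(\varepsilon)\}.
$$
Define a continuous map by
$$
t'=t\{L/\Psi(t,\beta)\}^{1/2},\qquad
\beta'=-\Big(\sum_i\frac{E_Bg_ig_i^\top}{m_i}\Big)^{-1}\sum_i\frac{E_Bg_i\xi_iY_i}{m_i}.
$$
Then $t'=t_0\{1+O(\varepsilon)\}$. Since $1/m_i=1+O(\varepsilon)$, (S2) and the Cauchy–Schwarz inequality give $\|\beta'\|\le C\varepsilon$. The map thus sends the set into itself, and it has a fixed point by Brouwer's theorem. At the fixed point, (a) holds, $\|\beta\|\le C\varepsilon$, $E_*A=0$, and
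$$
E_*D=\sum_iE_B(g_iu_i)/m_i=0 .
$$

Adding the last two blocks of this equation gives $\sum_ix_id_i/m_i=0$. Since $\sum_ix_i=0$, it follows that $\sum_ix_i/m_i=0$. Hence $E_*(\Gamma-D)=\sum_iE_Bg_i/m_i=0$, which proves (b).

In a homogeneous population, $\beta=0$ gives $d_i=0$ for all $i$, and then $\beta'=0$. We choose a fixed point with $\beta=0$, which proves (d).

For (c), let $\mu=E_*S-L$. Using $E_*A=0$ and $\sum_id_i=0$,
$$
\mu=\sum_iE_*\frac{u_i}{1+u_i}=\sum_i\frac{d_i}{1+d_i}=-\sum_i\frac{d_i^2}{1+d_i}.
$$
This gives the formula for $\mu$. Expanding $\sum_i\log(1+d_i)$ gives the formula for $\log m$.

Next, Taylor expansion gives
$$
E_*\log(1+u_i)=d_i+O(E_Bu_i^2),\qquad E_*\log^2(1+u_i)=\{1+O(\varepsilon)\}E_Bu_i^2 .
$$
Thus $\operatorname{var}_*S=r^2\{1-h+O(\varepsilon)\}$. Similarly, by (S2) and $\|\beta\|\le C\varepsilon$,
$$
\operatorname{cov}_*(S,N)=\sum_iE_Bu_i\xi_i+O(r^2)=O(\varepsilon r\sqrt n).
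$$
Take
$$
W=r^{-1}\{S-E_*S-d^{-1}\operatorname{cov}_*(S,N)(N-n_1)\}.
$$
Its centered summands are $O(\delta)$, and the last term changes its variance by $O(\varepsilon^2)$. This proves (c). ∎

Fix these values of $t$ and $\beta$. By Lemma S3(a) and (b), every entry of
$$
\frac A{\varepsilon r},\qquad\frac\Gamma{\sqrt n},\qquad\frac D{\varepsilon\sqrt n},\qquad\frac1{\delta n}\sum_i(g_ig_i^\top-E_*g_ig_i^\top)
$$
is a regular sum. Let $\chi$ be the sum of the absolute values of all these entries. Their number depends only on $J$, so the tail bounds in Lemma S2 hold with $\chi$ in place of $|W|$ in (a) and of $|W'|$ in (b). Write $\Delta=S-L$.

**Lemma S4.** There are constants $\eta\in(0,1)$ and $C_1$ such that, on the event $\mathcal G=\{\delta\chi\le\eta\}$,
$$
\Delta\ge C_1\varepsilon\chi^2\ \Longrightarrow\ R\ge r,
\qquad\qquad
R>r\ \Longrightarrow\ \Delta\ge-C_1\varepsilon\chi^2 .
$$

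*Proof.* On $\mathcal G$, we have $|A|\le\eta r^2$ and $\|D\|\le\eta r\sqrt n$. For small $\eta$ and $\varepsilon$, it follows that
$$
\sum_iu_i^2\asymp r^2,\qquad cnI\preceq\sum_ig_ig_i^\top\preceq CnI,\qquad\Big\|\sum_iu_ig_i\Big\|\le(\eta+C\varepsilon)r\sqrt n .
$$
Consequently, for every scalar $a$ and vector $s$,
$$
\sum_i(au_i+s^\top g_i)^2\ge c(r^2a^2+n\|s\|^2).
\tag{S3}
$$

*Step 1: removing $\Lambda_0$.* Apply Lemma S1 to $\sum_i\log(1+b^\top g_i)$ in the variable $\sqrt n\,b$, on a ball whose radius is a small multiple of $1/\delta$. The gradient at zero has norm at most $\chi\le\eta/\delta$. For small $\eta$, the supremum $\Lambda_0$ is therefore attained at some $\hat b$ with $\|\hat b\|\le C\chi/\sqrt n$. The weights $\omega_i=1/(1+\hat b^\top g_i)$ satisfy
$$
\sum_i\omega_ig_i=0,\qquad\max_i|\omega_i-1|\le C\delta\chi,\qquad\sum_i(\omega_i-1)^2\le C\chi^2 .
$$
Factoring $1+\hat b^\top g_i$ out of each term of $\Lambda_1$ gives
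$$
R^2/2=\sup_{t'\ge0,\,b}\sum_i\log\{1+\omega_i(t'\xi_iY_i+b^\top g_i)\}.
$$
The sum is at most zero when $t'=0$. When $t'>0$, the linear form in parentheses can be reparametrized as $(u_i+b^\top g_i)/\rho$ with $\rho>0$. Define
$$
G(\rho,b)=\rho\Big[\sum_i\log\{1+\omega_i(u_i+b^\top g_i)/\rho\}-L\Big].
$$
This is the perspective of a concave function, so it is jointly concave. Furthermore, $G(1,0)\ge0$ implies $R\ge r$, and $R>r$ implies $\sup G>0$.

*Step 2: value and gradient at $(1,0)$.* Since $\omega_i-1=-\hat b^\top g_i+(\omega_i-1)^2/\omega_i$, Taylor expansion gives
$$
G(1,0)-\Delta=-\hat b^\top D+O\Big\{\varepsilon\sum_i(\omega_i-1)^2\Big\}=O(\varepsilon\chi^2).
$$
The derivative in $\rho$ is
$$
\partial_\rho G(1,0)=\sum_i\psi(\omega_iu_i)-L=A+O(\delta\chi r^2)=O(\varepsilon r\chi).
$$
Using $\sum_i\omega_ig_i=0$, the derivative in $b$ is
$$
\partial_bG(1,0)=-\sum_i\frac{\omega_i^2u_ig_i}{1+\omega_iu_i}=-D+O(\delta\chi r\sqrt n)=O(\varepsilon\sqrt n\,\chi).
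$$
In the coordinates $(r(\rho-1),\sqrt n\,b)$, the gradient thus has norm at most $C\varepsilon\chi\le C\eta r$.

*Step 3: curvature.* The second derivative of $G$ in the direction $(a,s)$ of the variables $(\rho,b)$ is
$$
-\frac1\rho\sum_i\frac{\omega_i^2\{s^\top g_i-a(u_i+b^\top g_i)/\rho\}^2}{\{1+\omega_i(u_i+b^\top g_i)/\rho\}^2}.
$$
On the ball of radius $r/2$ in the rescaled coordinates, we have $|\rho-1|\le1/2$, $\|b\|\le r/(2\sqrt n)$ and $|b^\top g_i|\le C\varepsilon$. By (S3), the second derivative there is at most
$$
-c(r^2a^2+n\|s-ab/\rho\|^2)\le-c'(r^2a^2+n\|s\|^2).
$$
For small $\eta$, Lemma S1 gives $\sup G\le G(1,0)+C\varepsilon^2\chi^2$. Combining the three steps proves both implications. ∎

## S3. Proofs of the main results

*Proof of Theorem 1.* The law of the observed data depends only on the marginal laws of the $Y_i(z)$. By the quantile coupling, we may therefore assume $Y_i(1)\le Y_i(0)$ almost surely. Condition on the potential outcomes, and let $Y(z)$ be the outcome vector under assignment $z$.

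We have $Y_i\ge Y_i(z_i)$ when $z_i=1$, and $Y_i\le Y_i(z_i)$ when $z_i=0$. Monotonicity gives $R(z,Y)\ge R(z,Y(z))$, with equality at $z=Z$. Thus $p_R$ is at least the upper tail probability of the observed statistic under its true sampling distribution. That tail probability is a valid $p$-value. ∎

*Proof of Theorem 2.* If $\tau<0$, adding $-\tau$ to every $Y_i(1)$ cannot decrease $R$ and leaves Condition 1 unchanged. We may therefore assume $\tau=0$ and use Section S2. By continuity of $\bar\Phi$, it suffices to bound $P(R>r)$ from above and $P(R\ge r)$ from below.

We have $d=V\{1+O(\varepsilon)\}$. Stirling's formula then gives $\sqrt{2\pi d}\,P_B(N=n_1)=1+O(\varepsilon)$. Hence every event $B$ satisfies
$$
P(B)=\{1+O(\varepsilon)\}\,me^{-L}\int_Be^{-\Delta}d\nu .
$$
Here $m\le1$, and $e^{-L}/r\asymp\bar\Phi(r)$ for $r\ge1/2$. An error of $O(\delta)$ in the integral thus changes the probability by $O\{\varepsilon\bar\Phi(r)\}$.

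Lemma S3(c) implies $h\le2$. By the Cauchy–Schwarz inequality and Lemma S2(a),
$$
\int_{\mathcal G^c}e^{-\Delta}d\nu\le Ce^{Cr^2-c/\delta^2}\le C\delta .
$$
It remains to integrate over $\mathcal G$. Let $v=\operatorname{var}_*W$. We distinguish two cases, using a constant $v_0\le1/8$ that is chosen in the first.

*Case 1: $v<v_0$.* Lemma S3(c) gives $\mu\le-r^2/2$. For any constant $\kappa\ge1$, Lemma S4 shows that
$$
e^{-\Delta}\le\exp\{\kappa\Delta+(\kappa+1)C_1\varepsilon\chi^2\}\qquad\text{on }\mathcal G\cap\{R>r\}.
$$
If $\varepsilon$ is small in terms of $\kappa$, the Cauchy–Schwarz inequality and Lemma S2(a) give
$$
\int_{\mathcal G\cap\{R>r\}}e^{-\Delta}d\nu\le C\exp(-\kappa r^2/2+2\kappa^2r^2v_0),
$$
where $C$ does not depend on $\kappa$. Choose $\kappa$ so that $Ce^{-\kappa r^2/4}\le e^L\bar\Phi(r)$ for all $r\ge1/2$, and set $v_0=1/(8\kappa)$. This proves (a) in the first case.

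*Case 2: $v\ge v_0$.* By Lemma S4, we may replace the rejection event by $\{\Delta\ge0\}$, in the direction needed for each bound. The error is at most the integral over $\mathcal G\cap\{|\Delta|\le C_1\varepsilon\chi^2\}$.

On the part of this set where $k\le\chi<k+1$, the variable $W$ lies in a fixed interval of length $2C_1\delta(k+1)^2$. Lemma S2(b) therefore bounds the error by
$$
\sum_{0\le k\le\eta/\delta}C\delta(k+1)^2\exp\{C_1\varepsilon(k+1)^2-ck^2\}\le C\delta .
$$

For the main term, define $\mathcal J(a,v)=\int_0^\infty e^{-ry}\phi_v(y+a)\,dy$. Lemma S2(b) gives
$$
\int_{\{\Delta\ge0\}}e^{-\Delta}d\nu=\int_0^\infty e^{-y}\nu(0\le\Delta\le y)\,dy=\mathcal J(-\mu/r,v)+O(\delta).
$$
For variances in $[v_0/2,2]$, the function $\mathcal J$ and its first derivatives are bounded by $C/r$. Lemma S3(c) gives
$$
|-\mu/r-rh|\le C\varepsilon rh,\qquad|v-(1-h)|\le C\varepsilon,
$$
$$
m\le e^{-r^2h/3},\qquad|m-e^{-r^2h/2}|\le C\varepsilon r^2he^{-r^2h/3}\le C\varepsilon .
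$$
Since $(1+rh)e^{-r^2h/3}\le C$, these bounds imply
$$
m\,\mathcal J(-\mu/r,v)=e^{-r^2h/2}\mathcal J(rh,1-h)+O(\varepsilon/r).
$$
Completing the square gives the identity
$$
e^{-L-r^2h/2}\mathcal J(rh,1-h)=\int_0^\infty\phi_{1-h}(y+r)\,dy=\bar\Phi\Big(\frac r{\sqrt{1-h}}\Big).
$$
We conclude that
$$
P(R>r)\le\bar\Phi\Big(\frac r{\sqrt{1-h}}\Big)+C\varepsilon\bar\Phi(r),\qquad
P(R\ge r)\ge\bar\Phi\Big(\frac r{\sqrt{1-h}}\Big)-C\varepsilon\bar\Phi(r).
$$
Since $h\ge0$, the first inequality proves (a). A homogeneous population has $h=0$ and falls in Case 2, so the second inequality proves (b). ∎

*Proof of Theorem 3.* We first verify Condition 1 for the imputed population, in which both potential outcomes of unit $i$ equal the observed $Y_i$. This step does not restrict $\tau$. Let
$$
a_i=\big(e_i(Z_i)/\sigma,\ Z_i,\ 1-Z_i,\ Z_ix_i^\top,\ (1-Z_i)x_i^\top\big)^\top .
$$
Then $\|a_i\|\le CM$, and $n^{-1}\sum_iE_Ba_ia_i^\top$ is diagonal with entries at least $q$. The entries of $(\delta n)^{-1}\sum_i(a_ia_i^\top-E_Ba_ia_i^\top)$ are regular under $P_B$. By Lemma S2(a) with $P_*=P_B$, the event
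$$
\mathcal E=\Big\{n^{-1}\sum_ia_ia_i^\top\succeq(q/2)I\Big\}
$$
satisfies $P(\mathcal E^c)\le Ce^{-c/\delta^2}$.

The residuals of the imputed population are those of the pooled least squares fit of $Y_i$ on $(1,x_i)$. They have the form $\vartheta^\top a_i$, where the first coordinate of $\vartheta$ is $\sigma>0$. Their largest absolute value is at most $CM\|\vartheta\|$. On $\mathcal E$, their mean square is at least $q\|\vartheta\|^2/2$.

Thus, on $\mathcal E$, the imputed population is homogeneous and satisfies Condition 1 with $CM$ in place of $M$. Let $Q(r)=|\mathcal Z|^{-1}\sum_z1\{R(z,Y)\ge r\}$, so that $p_R=Q(R)$. Theorem 2 gives, on $\mathcal E$,
$$
|Q(r)/\bar\Phi(r)-1|\le C_2\delta r\qquad(1/2<r\le c/\delta).
\tag{S4}
$$

Let $z_\alpha=\bar\Phi^{-1}(\alpha)$, so that $0.67<z_\alpha\le\sqrt{2\log(1/\alpha)}$. Put $r_\pm=z_\alpha\pm4C_2\delta$. The normal hazard rate at $r\ge0$ lies between $r$ and $r+1$. For small $\delta z_\alpha$, this fact and (S4) give
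$$
Q(r_-)>\alpha\ge Q(r_+)\ \text{ on }\mathcal E,\qquad\bar\Phi(r_\pm)=\alpha\{1+O(\delta z_\alpha)\}.
\tag{S5}
$$
Since $Q$ is nonincreasing,
$$
P(R\ge r_+)-P(\mathcal E^c)\le P(p_R\le\alpha)\le P(R\ge r_-)+P(\mathcal E^c).
$$
The assumption on $\alpha$ makes $P(\mathcal E^c)\le C\delta\alpha$. Theorem 2(a) bounds the right side, and Theorem 2(b) bounds the left side in the homogeneous case. ∎

## S4. Proofs of the comparisons with studentization

*Proof of Proposition 1(a).* Fix an integer $k\ge2$, take $n_1=2$, and let $n\to\infty$ through multiples of $k$. Give $n/k$ units the value $Y_i(0)=-k$. Give the other $n'$ units the values $Y_i(0)=1/n',2/n',\dots,1$. Set $Y_i(1)=\min\{Y_i(0),0\}$, so that $H_{\rm B}$ holds.

With probability tending to $(1-1/k)^2$, both treated outcomes are zero. On this event, the treated variance is zero, the control variance is bounded, and the control mean tends to $(1-1/k)/2-1<0$. Hence $T\ge c_k\sqrt n$ for some $c_k>0$.

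A reassignment can reach this value only if its two treated outcomes lie in $[0,1]$ and differ by $O(n^{-1/2})$, with a constant depending on $k$. The proportion of such reassignments tends to zero, so $p_T\to0$ on this event. Letting $k\to\infty$ proves the claim. ∎

*Proof of Proposition 1(b).* Let $n=8k$ with $k$ large, and set
$$
j=\lceil k^{(1+a)/2}\rceil,\qquad\theta=j/k,\qquad\lambda=\operatorname{artanh}\theta,\qquad b=\theta^2/(2\lambda).
$$
Let $Y_i(z)=y_i+(2z-1)b_i$. The pair $(y_i,b_i)$ equals $(1,-b)$ for $2k$ units, $(-1,-b)$ for $2k$ units, and $(0,b)$ for $4k$ units. Then $\tau=0$, $\sigma^2=1/2+b^2$ and $b\to0$, so we may take $M=2$.

Put $f=\log\cosh$ and $I(\theta)=\lambda\theta-f(\lambda)$, so that $I(\theta)\sim\theta^2/2$. Let $\mathcal F$ be the event that the three groups contain $k+j$, $k-j$ and $2k$ treated units, respectively. The entropy bound for binomial coefficients gives
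$$
P(\mathcal F)=\binom{2k}{k+j}^2\binom{4k}{2k}\Big/\binom{8k}{4k}\ge(n+1)^{-3}e^{-4kI(\theta)}.
$$

On $\mathcal F$, we have $\sum_i(2Z_i-1)Y_i=4k\theta$. The absolute observed outcomes equal $1-b$, $1+b$ and $b$, with multiplicities $2k(1+\theta)$, $2k(1-\theta)$ and $4k$. Since $f'(\lambda)=\theta$ and $f''\le1$,
$$
\sum_if(\lambda Y_i)\le4k\{f(\lambda)-\theta^2\lambda b+\lambda^2b^2\}=4kf(\lambda)-k\theta^4 .
$$

With equal arms and fixed pooled outcomes, $T(z,Y)$ is a strictly increasing function of $\sum_i(2z_i-1)Y_i$. Independent fair signs sum to zero with probability at least $1/(n+1)$. Chernoff's bound therefore gives, on $\mathcal F$,
$$
p_T\le(n+1)\exp\{-4kI(\theta)-k\theta^4\}=:\alpha_n .
$$
We have $\log(1/\alpha_n)\asymp n^a$ and $k\theta^4\asymp n^{2a-1}$. Hence
$$
P(p_T\le\alpha_n)/\alpha_n\ge(n+1)^{-4}e^{k\theta^4}\to\infty .\qquad∎
$$

*Proof of Proposition 2.* Both $R$ and $T$ have the invariance property of Section 2.2. We may therefore take $\sigma=1$ and $Y_i=e_i(Z_i)+\tau Z_i$, with $\tau=O(n^{-1/2})$. Let $U=V^{-1/2}\sum_i\xi_iY_i$. Lemma S2(a) with $P_*=P_B$ gives
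$$
U=O_P(1),\qquad n^{-1/2}\Gamma=O_P(1),\qquad n^{-1}\sum_i(a_ia_i^\top-E_Ba_ia_i^\top)=O_P(\delta).
$$

In each arm, the fitted slope is thus $o_P(1)$ and the covariate mean is $O_P(n^{-1/2})$. Also $\hat s_1^2/n_1+\hat s_0^2/n_0=\{1+o_P(1)\}/V$. It follows that $T=U+o_P(1)$.

Let $H=n^{-1}\sum_iE_Bg_ig_i^\top$. Uniformly for $(t,b)$ in compact sets, Taylor expansion gives
$$
\sum_i\log\Big(1+\frac{t\xi_iY_i}{\sqrt V}+\frac{b^\top g_i}{\sqrt n}\Big)=tU-\frac{t^2}2+\frac{b^\top\Gamma}{\sqrt n}-\frac{b^\top Hb}2+o_P(1).
$$
The left side is concave. The quadratic on the right is uniformly strongly concave, and its maximizers are bounded in probability. The suprema of the two sides therefore differ by $o_P(1)$, both over $t\ge0$ and over $t=0$. This gives
$$
\Lambda_1-\Lambda_0=\max(U,0)^2/2+o_P(1),
$$
which proves the first claim. The claim about the critical value follows from (S5), which holds for every $\tau$. ∎
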